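\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\cp}[1]{\mathbin{\#_{#1}}}
\newcommand{\sh}[1]{\underline{#1}}
\newcommand{\inp}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\Sq}{\mathrm{Sq}}

\newcounter{blk}[subsection]
\renewcommand{\theblk}{\thesubsection.\arabic{blk}}
\newcommand{\block}{\par\bigskip\refstepcounter{blk}\noindent\theblk.\ }
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1 : }\itshape}{\par\medskip}
\newenvironment{dem}{\par\smallskip\noindent\textbf{Proof : }\par}{\ $\square$\par\medskip}

\begin{document}

\title{The word problem for free $(n,p)$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the word problem is solvable in the strict $n$-category generated by a finite polygraph whose cells of dimension greater than $p$ are made invertible. M.Makkai proved that it is solvable for $p=n$. For $p=n-1$ we show that it is always solvable up to dimension $1$ for arbitrary polygraphs, up to dimension $2$ for positive polygraphs and up to dimension $3$ for regular polygraphs, and that these three bounds are sharp.

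The change of behavior for regular polygraphs is abrupt. In dimension $3$ the Squier complex is a non-positively curved cube complex and the word problem is solvable in polynomial time. In dimension $4$ every finitely presented group is the automorphism group of a $3$-arrow. We also construct a diagram group over a finite monoid presentation which has a finitely generated subgroup with unsolvable word problem.
\end{abstract}

\tableofcontents

\section*{Introduction}

The word problem for polygraphs, or computads, asks whether two formal composites of generators are equal in the free strict $n$-category. M.Makkai proved in \cite{Makkai} that it is solvable in every dimension, and S.Forest gave a more efficient algorithm in \cite{ForestThesis}. Higher dimensional rewriting, however, mostly uses generators that can be applied in both directions. Coherence and finite derivation type are statements about the free $(n,n-1)$-category \cite{GM09}, and polygraphic resolutions are built from free $(n,p)$-categories \cite{GM12,Book}. So one needs to know whether Makkai's theorem survives when the generators of dimension greater than $p$ are inverted. His argument does not: it enumerates the finitely many ways of decomposing an arrow, and with inverses there are infinitely many.

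Three cases were understood. For $(n,p)=(1,0)$ this is the word problem for free groupoids. For $p \leqslant n-2$ one can encode the word problem for groups, by an elementary argument that we include in \ref{codim2}. For $(n,p)=(2,1)$, \emph{when the relations have non-empty sides}, the problem is solved by the reduction of dipoles of V.Kilibarda \cite{Kilibarda} and of V.Guba and M.Sapir \cite[Theorem 3.17]{GS}, on which the theory of diagram groups rests. As far as we know, the case $p=n-1$ was otherwise open for every $n \geqslant 2$.

\bigskip

Our main result is a complete answer for three standard classes: all polygraphs, the positive ones (no source or target is an identity) and the regular ones (sources and targets are round, see \ref{round}). We write $X^{(p)}$ for the free $(n,p)$-category on an $n$-polygraph $X$, and $X^\top$ for $X^{(n-1)}$.

\begin{stmt}{Theorem}
Let $0 \leqslant p \leqslant n$. The word problem of $X^{(p)}$ is solvable for every finite $n$-polygraph $X$ of a given class exactly in the following cases:
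\begin{center}\upshape
\begin{tabular}{l|l}
all polygraphs & $p=n$, \ or \ $p=n-1$ and $n \leqslant 1$ \\
positive polygraphs & $p=n$, \ or \ $p=n-1$ and $n \leqslant 2$ \\
regular polygraphs & $p=n$, \ or \ $p=n-1$ and $n \leqslant 3$
\end{tabular}
\end{center}
\end{stmt}

We prove more precise statements on both sides of the boundary.
\begin{itemize}
\item For a class of $3$-polygraphs containing the regular ones, the word problem of $X^\top$ is solvable in polynomial time, the free $3$-category embeds in $X^\top$, and the automorphism groups of $2$-arrows are torsion-free (\ref{npc} and \ref{solvable}). This extends to dimension $3$ the theorem of D.Farley \cite{Farley} that diagram groups act freely on CAT(0) cube complexes.
\item Every finitely presented group is the automorphism group of a $3$-arrow of $X^\top$ for some finite regular $4$-polygraph $X$ (\ref{universal}).
\item There is a diagram group over a finite monoid presentation which has a finitely generated subgroup with unsolvable word problem. It therefore embeds in no diagram group over a semigroup presentation (\ref{monoid}).
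\end{itemize}

Section \ref{prelim} fixes the definitions and describes $X^\top$ as a fundamental groupoid. The ideas of the proofs, and their relation to earlier work, are explained at the start of section \ref{main}.

\section{Preliminaries on polygraphs}\label{prelim}

\subsection{Polygraphs and inverses}

\block All higher categories are strict, and \cite{Book} is a general reference. We write $\pi_k^-$ and $\pi_k^+$ for the $k$-source and $k$-target. Composition is in diagrammatic order: $f \cp{k} g$ is defined when $\pi_k^+ f=\pi_k^- g$.

A $0$-polygraph is a set. An $(n+1)$-polygraph $X$ is an $n$-polygraph $X_n$ together with a set of $(n+1)$-cells, each having as source and target two parallel $n$-arrows of the free $n$-category $X_n^*$. Adding these cells freely gives $X^*$. We say \emph{cell} for a generator and \emph{arrow} for an element of $X^*$. An $n$-polygraph is also an $m$-polygraph for all $m \geqslant n$. The number of times an $n$-cell appears in an $n$-arrow is well defined.

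\block An $(n,p)$-category is an $n$-category whose $k$-arrows are invertible for $\cp{k-1}$ whenever $k>p$. We denote by $X^{(p)}$ the universal $(n,p)$-category receiving a functor from $X^*$. Its \emph{word problem} is to decide whether two well formed expressions, built from cells, identities, compositions and inverses, denote the same arrow.

\subsection{Shapes of arrows}

\block\label{shapes} A polygraph is \emph{positive} if for $k \geqslant 2$ neither the source nor the target of a $k$-cell is an identity. We use the following result of S.Henry \cite[sections 2.2 to 2.4]{Henry}.

\begin{stmt}{Theorem}
Let $X$ be a positive polygraph and $f$ an arrow of $X^*$. Among the polygraphs over $X$ equipped with a lift of $f$ there is an initial one $\sh{f}$, and it is finite. Moreover:
\begin{itemize}
\item $\sh{f \cp{k} g}$ is the pushout of $\sh{f}$ and $\sh{g}$ along $\sh{\pi_k^+ f}$;
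\item if $\alpha$ is a $(k+1)$-cell, $\sh{\alpha}$ is obtained by gluing $\sh{\pi_k^-\alpha}$ and $\sh{\pi_k^+\alpha}$ along their sources and along their targets, and adding one $(k+1)$-cell.
\end{itemize}
\end{stmt}

We call $\sh{f}$ the \emph{shape} of $f$ (its polyplex in \cite{Henry}). It is unique up to \emph{unique} isomorphism. This is what allows us to speak of an individual appearance of a cell in $f$, independently of the way $f$ is written.

\block\label{round} An arrow $f$ of dimension $m$ is \emph{round} if for every $k<m$ the two maps $\sh{\pi_k^\pm f} \to \sh{f}$ are injective, and their images intersect exactly in the union of the images of the $\sh{\pi_{k-1}^\pm f}$ (which is empty for $k=0$). A positive polygraph is \emph{regular} if the source and the target of each cell are round; see \cite{HenryReg}, where round shapes are said to have spherical boundary. Every positive $2$-polygraph is regular.

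In dimension $3$ a weaker condition will be enough. A non-identity $2$-arrow $s$ is \emph{pure} if no $1$-cell of $\sh{s}$ belongs to both its source and its target. A positive $3$-polygraph is \emph{pure} if the source and the target of each $3$-cell are pure. Regular $3$-polygraphs are pure. A horizontal composite $\alpha \cp{0} \beta$ of two $2$-cells is pure but not round.

\block\label{suspension} The suspension $\Sigma X$ has two $0$-cells, and one $(k+1)$-cell for each $k$-cell of $X$. Comparing universal properties shows that $(\Sigma X)^{(p+1)}$ has two objects, with $X^{(p)}$ as the higher category of arrows from the first to the second. By the gluing rules of \ref{shapes}, the shape of a suspended arrow is the suspension of its shape. So suspension preserves positivity and regularity, and it turns an unsolvable example for $(n,p)$ into one for $(n+1,p+1)$.

\subsection{The Squier complex}

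\block Let $X$ be an $(n+1)$-polygraph, with $n \geqslant 1$.

\begin{stmt}{Definition}
A $k$-context consists of $(n+1)$-cells $\alpha_1,\dots,\alpha_k$, not necessarily distinct, and of an $n$-arrow $C$ of the following kind. One adds to $X_n$ new $n$-cells $h_1,\dots,h_k$, called holes, with $h_i$ parallel to $\pi_n^-\alpha_i$. Then $C$ is an arrow of the resulting free $n$-category in which each hole appears exactly once. Contexts are considered up to renumbering of the holes.
\end{stmt}

Substituting $\pi_n^-\alpha_i$ or $\pi_n^+\alpha_i$ for $h_i$ gives a $(k-1)$-context. So a $k$-context has the faces of a $k$-dimensional cube. Its \emph{corners} are the $n$-arrows obtained by filling all the holes.

The \emph{Squier complex} $\Sq(X)$ has the $n$-arrows as vertices, the $1$-contexts as edges and the $2$-contexts as squares. Edges are oriented from source to target. For $n=1$ this is the complex of \cite{SOK} and \cite{Pride}. The following description is standard, and we give the proof for completeness.

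\block\label{squier}
\begin{stmt}{Proposition}
Consider the $(n+1)$-arrows, with the composition $\cp{n}$, as a category whose objects are the $n$-arrows. For $X^*$ this is the category of oriented paths of $\Sq(X)$ modulo the squares. For $X^\top$ it is the fundamental groupoid of $\Sq(X)$.
\end{stmt}

\begin{dem}
Let $\Pcal$ be either of these two categories, with composition written as juxtaposition, and let $k<n$. The $k$-composite of a context with an $n$-arrow is a context, so a morphism of $\Pcal$ can be $k$-composed with an $n$-arrow. For $k$-composable $\gamma:f \to f'$ and $\delta:g \to g'$ one has
\[ (\gamma \cp{k} g)(f' \cp{k} \delta)=(f \cp{k} \delta)(\gamma \cp{k} g'). \]
Indeed, for two edges $C$ and $C'$ this is the square $C \cp{k} C'$, and the identity passes to composites and inverses. Calling this morphism $\gamma \cp{k} \delta$ makes $\cp{k}$ a functor of two variables, which is the exchange law with $\cp{n}$. The remaining associativity, unit and exchange laws are equalities between functors of several variables. It is enough to check them when one variable is an edge and the others are identities, and there they hold because contexts are arrows of an $n$-category. So $\Pcal$ defines an $(n+1)$-category, generated by $X_n^*$ and the $(n+1)$-cells (with their inverses in the second case).

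Now let $Z$ be an $(n+1)$-category, with a functor $X_n^* \to Z$ and compatible images of the $(n+1)$-cells. Forgetting $\cp{n}$, one can regard the $(n+1)$-arrows of $Z$ as the $n$-arrows of an $n$-category. Hence a context can be evaluated in $Z$, with $(n+1)$-arrows put in its holes. By the exchange law and induction on an expression of the context, this evaluation is a functor of these $(n+1)$-arrows for $\cp{n}$. So the edges have images in $Z$, the squares commute, and the edges become invertible if the cells do. This gives the required extension to $\Pcal$.
\end{dem}

\block\label{traces} Suppose given a set of \emph{tapes} and a set of \emph{letters}, each letter having a non-empty set of tapes as its \emph{type}. The \emph{trace monoid} is generated by the letters, with the relations that letters of disjoint types commute. The \emph{projection} of a trace on a tape is the word formed by those of its letters whose type contains this tape. A trace is determined by its projections; this is the projection lemma, see \cite{Traces}.

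Trace monoids will arise as follows. Suppose that all the $(n+1)$-cells of $X$ are endomorphisms, that each of them has exactly one $1$-context with corner $f$, and that two of them have a $2$-context with corner $f$ if and only if their types are disjoint. Then by \ref{squier} the endomorphisms of $f$ in $X^*$ form the trace monoid on these cells.

\section{Squier complexes and the word problem}\label{main}

By \ref{squier}, the word problem of $X^\top$ asks whether a loop of $\Sq(X)$ is contractible. The answer is governed by two local questions. Do two rewritings of the same arrow commute in at most one way? If several rewritings commute in pairs, can they be performed simultaneously? When both answers are positive, the contexts form a non-positively curved cube complex and loops can be contracted greedily. This is the mechanism of \cite{Farley}, where the rewritings are factors of a word and both questions are immediate.

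One dimension higher, disjoint rewritings need not commute, as an example of S.Forest \cite{ForestPasting} shows (see \ref{crossing}). The main step, in subsection \ref{ss:occ}, is to prove that for pure $2$-arrows every obstruction is already visible on a pair. The argument is a variant of the search for a removable face in the pasting theorem of A.J.Power \cite{Power}, applied to whole subdiagrams, which may be disconnected. Related results on the rewritability of round subdiagrams in low dimension are due to A.Hadzihasanovic and D.Kessler \cite{HK}. The algorithm follows in subsection \ref{ss:pure}.

In the next dimension the second question has a negative answer, even for round arrows. We show in subsection \ref{ss:four} that this failure can be controlled well enough to produce any finite $2$-complex.

Finally, if sources and targets may contain identities then the first question has a negative answer, because of the Eckmann--Hilton argument. In subsection \ref{ss:units} we deduce unsolvability in dimensions $2$ and $3$ from this.

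\subsection{Occurrences in a positive $2$-arrow}\label{ss:occ}

\block In this subsection $f$ is a $2$-arrow of a positive $2$-polygraph. The $2$-cells and $1$-cells of $\sh{f}$ are called the \emph{nodes} and \emph{wires} of $f$. Each node $x$ has a non-empty word of input wires $\inp(x)$, which it \emph{consumes}, and a non-empty word of output wires $\out(x)$, which it \emph{produces}.

One can write $f$ as a vertical composite of steps $u \cp{0} \alpha \cp{0} v$, with $\alpha$ a $2$-cell. We call this a \emph{decomposition}. By \ref{shapes}, the shape can be read from any decomposition: one starts with the word of source wires, and each step replaces a factor $\inp(x)$ of the current word by a word $\out(x)$ of new wires. So a wire is produced at most once and consumed at most once.

A \emph{path} is a sequence of nodes, each producing a wire consumed by the next. Paths define a partial order on the nodes, and \emph{lower sets} refer to this order.

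\block\label{cuts}
\begin{stmt}{Lemma}
Every linear extension of this order comes from a decomposition of $f$. The word of wires $c(D)$ reached after the nodes of a lower set $D$ depends only on $D$.
\end{stmt}

\begin{dem}
We work with the lift of $f$ to $\sh{f}$. Let $x,y$ be consecutive nodes in a decomposition, with no wire from $x$ to $y$. Then $\out(x)$ and $\inp(y)$ are disjoint non-empty factors of the intermediate word, so one lies to the left of the other. The exchange law swaps the two steps, and only the intermediate word changes. Any two linear extensions are related by such swaps. If both begin with $D$, the swaps can be made inside $D$ and inside its complement.
\end{dem}

In particular $f$ is determined by its \emph{graph}: the labeled nodes and wires, the words $\inp(x)$ and $\out(x)$, and the source word. Every node is reached from a source wire, so an isomorphism of graphs is forced step by step from the source word. Hence equality of $2$-arrows can be tested in polynomial time.

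\block\label{occ} Let $s_1,\dots,s_k$ be pure $2$-arrows. Let $C$ be a $2$-arrow in which holes $h_1,\dots,h_k$ parallel to them appear once each, and suppose that $C[s_1,\dots,s_k]=f$. Inserting decompositions of the $s_i$ in a decomposition of $C$ shows that the graph of $f$ is obtained from that of $C$ by replacing each node $h_i$ by the graph of $s_i$. As the $s_i$ are pure, no two wires of $C$ are identified in this process, and the graph of $C$ is recovered by contraction. Thus:

\begin{center}\emph{$C$ is determined by the induced maps $\sh{s_i} \to \sh{f}$.}\end{center}

\begin{stmt}{Definition}
An occurrence of a pure arrow $s$ in $f$ is a map $\sh{s} \to \sh{f}$ induced in this way by an arrow with one hole.
\end{stmt}

We use the same letter $O$ for an occurrence and for its set of nodes. We write $\inp(O)$ and $\out(O)$ for the images of the source and target of $s$. By purity, $\inp(O)$ consists exactly of the wires consumed but not produced in $O$, and dually for $\out(O)$. Each single node is an occurrence of its label.

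\block\label{fire}
\begin{stmt}{Lemma}
Let $O$ be an occurrence of $s$ in $f$, and $D$ a lower set disjoint from $O$.
\begin{enumerate}
\item No path leaves $O$ and comes back to it.
\item There is a lower set $D' \supset D$, disjoint from $O$, such that $\inp(O)$ is a factor of $c(D')$.
\item If $\inp(O)$ is a factor of $c(D)$, then $D \cup O$ is a lower set, and one goes from $c(D)$ to $c(D \cup O)$ by applying $s$ to this factor.
\end{enumerate}
\end{stmt}

\begin{dem}
Let $C$, with hole $h$, induce $O$. A path as in the first point would give a cycle through $h$ in $C$. For the second point, $D$ is also a lower set of $C$. Let $D'$ be its union with the set of nodes strictly below $h$. Then $D'$ and $D' \cup \{h\}$ are lower sets of $C$, and we apply \ref{cuts} to $C$. For the third point, add the nodes of $O$ in the order of a decomposition of $s$. Each of them finds its inputs in the current word, so \ref{cuts} applies at each step.
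\end{dem}

\block\label{flag} We say that $O$ \emph{reaches} $O'$ if there is a path from a node of $O$ to a node of $O'$. Two occurrences are \emph{compatible} if they have no common node and do not both reach each other.

\begin{stmt}{Proposition}
Occurrences $O_1,\dots,O_k$ of pure arrows in $f$ are induced by a single arrow with $k$ holes if and only if they are pairwise compatible. This arrow is then unique.
\end{stmt}

\begin{dem}
Uniqueness was seen in \ref{occ}. The condition is necessary because a path from $O_i$ to $O_j$ gives a path from $h_i$ to $h_j$.

Conversely, partition the nodes of $f$ into \emph{blocks}: the $O_i$, and the remaining nodes taken one by one. No two distinct blocks reach each other. For two of the $O_i$ this is the hypothesis, and when one block is a single node it follows from the first point of \ref{fire}.

Let $D$ be a lower set which is a union of blocks and does not contain all the nodes, and write $c(D)=e_1 \cdots e_m$. \emph{We claim that $\inp(B)$ is a factor of $c(D)$ for some block $B$ outside $D$.} Given this, the third point of \ref{fire} allows us to add the blocks one at a time, starting from $D=\emptyset$. This writes $f$ as a vertical composite with one step for each block, and replacing each $O_i$ by a hole finishes the proof.

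Say that $j$ is \emph{obstructed on the right} if $e_j$ belongs to $\inp(B)$ for a block $B$, and is followed in $\inp(B)$ by a wire $e'$ which does not follow it immediately in $c(D)$. We first show:

\begin{quote}
$(*)$ In this situation $j<m$, and $e_{j+1}$ belongs to $\inp(B')$ for a block $B' \neq B$ which reaches $B$.
\end{quote}

Choose $D'$ for $B$ as in the second point of \ref{fire}, and go from $D$ to $D'$ by adding one node at a time. The wire $e_j$ is present throughout, as it is consumed in $B$. Its right neighbor changes only when it is consumed by the added node, and it is then replaced by the first output of this node. Since inputs and outputs are non-empty, $e_j$ has a right neighbor either at all times or never. At the end its right neighbor is $e'$. So $j<m$, and as $e_{j+1} \neq e'$, the wire $e_{j+1}$ is consumed by a node $x$ from which there is a path to the node producing $e'$. This last node is not in $B$, and the path continues into $B$ along $e'$. By the first point of \ref{fire}, the block $B'$ of $x$ is not $B$. The wire $e_{j+1}$ is not produced in $B'$, since it belongs to $c(D)$, so it lies in $\inp(B')$. This proves $(*)$.

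The mirror statement holds for indices obstructed on the left. As two blocks do not reach each other, it is impossible that $j$ is obstructed on the right and $j+1$ on the left.

A minimal node outside $D$ consumes wires of $c(D)$, so there is a least $j$ such that $e_j$ belongs to some $\inp(B)$. This $e_j$ is the first wire of $\inp(B)$. Otherwise it would be preceded there by $e_{j-1}$, or $j$ would be obstructed on the left, and both contradict minimality.

We can therefore take the \emph{largest} $j$ such that $e_j$ is the first wire of some $\inp(B)$. Suppose that this word is not a factor of $c(D)$. Then some $l \geqslant j$, with $e_l$ in $\inp(B)$, is obstructed on the right. By $(*)$, the wire $e_{l+1}$ belongs to $\inp(B')$ for some $B' \neq B$. It is not the first wire of $\inp(B')$, by maximality of $j$. The wire preceding it there is not $e_l$, which is consumed in $B$. So $l+1$ is obstructed on the left, a contradiction.
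\end{dem}

\subsection{The case of pure $3$-polygraphs}\label{ss:pure}

\block\label{cat0} We recall some facts on cube complexes, for which we refer to \cite{Sageev}, and to the appendices of \cite{Leary} for complexes of infinite dimension. A cube complex is \emph{non-positively curved} if the link of each vertex is a flag simplicial complex. The universal cover of each component is then CAT(0), and has the following properties.
\begin{itemize}
\item Each hyperplane $H$ separates it into two parts. The cubes meeting $H$ form a convex subcomplex $H \times [0,1]$, the carrier of $H$.
\item An edge path is geodesic if and only if it crosses no hyperplane twice.
\item Two geodesic edge paths with the same ends are related by \emph{flips}, each of which replaces two consecutive sides of a square by the other two.
\item A finite group of automorphisms fixes the center of some cube.
\end{itemize}

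\block\label{npc}
\begin{stmt}{Theorem}
Let $X$ be a pure $3$-polygraph. The contexts of $X$ are the cubes of a non-positively curved cube complex, whose $2$-skeleton is $\Sq(X)$.
\end{stmt}

\begin{dem}
The holes of a context give disjoint non-empty sets of nodes in any of its corners. So a context is fixed by no non-trivial renumbering, and gluing one cube for each context along its faces defines a cube complex.

A simplex in the link of $f$ is a context, with a choice of source or target for each hole, such that the resulting corner is $f$. By \ref{occ}, the vertices of the link are the triples $(\alpha,\epsilon,O)$, where $\alpha$ is a $3$-cell, $\epsilon$ is a sign and $O$ is an occurrence of $\pi_2^\epsilon\alpha$ in $f$. The vertices of a simplex are the occurrences induced by its holes. They are distinct, and by \ref{flag} a finite set of vertices spans exactly one simplex if its elements are pairwise compatible, and none otherwise. So the link is a flag simplicial complex.
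\end{dem}

\block\label{solvable}
\begin{stmt}{Corollary}
Let $X$ be a pure $3$-polygraph.
\begin{enumerate}
\item If $X$ is finite, the word problem of $X^\top$ is solvable in time polynomial in the sizes of $X$ and of the two expressions.
\item The functor $X^* \to X^\top$ is injective.
\item The automorphism group of any $2$-arrow of $X^\top$ is torsion-free.
\end{enumerate}
\end{stmt}

\begin{dem}
1. The formulas in the proof of \ref{squier} turn an expression into an edge path, with one edge for each appearance of a $3$-cell and with contexts of polynomial size. We can compare vertices by \ref{cuts}, so it remains to decide whether a loop is contractible. By \ref{flag}, deciding whether two consecutive edges form a corner of a square is a reachability test in a graph. When they do, the square is unique and is computed by contraction, which gives the flip.

Call a path \emph{reduced} if it lifts to a geodesic. Suppose that $\gamma_1 \cdots \gamma_k$ is reduced and that we append an edge $\delta$. Move $\delta$ to the left by successive flips. If it comes to follow its own reverse, delete both edges. If instead no further flip is possible, keep the original path $\gamma_1 \cdots \gamma_k\delta$.

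The result is reduced. This is clear if $\gamma_1 \cdots \gamma_k\delta$ is reduced, since no deletion can then occur. If it is not, then in the universal cover $\delta$ crosses the same hyperplane $H$ as a unique $\gamma_i$. By convexity $\gamma_{i+1} \cdots \gamma_k$ runs along one side of the carrier of $H$. So all the flips are available, and they bring $\delta$ to the reverse of $\gamma_i$. After the deletion no hyperplane is crossed twice.

Reading a loop of length $N$ edge by edge, we obtain a homotopic reduced path after at most $N^2$ flips. The loop is contractible if and only if this path is empty. All the vertices met are at distance at most $N$ from the base point, so they have polynomial size.

2. Opposite sides of a square have the same orientation. So an oriented path in the universal cover always crosses a given hyperplane in the same direction, hence at most once, and it is a geodesic. Two oriented paths which are equal in $X^\top$ are thus related by flips. A flip of an oriented path is oriented, and is an equality in $X^*$ by \ref{squier}.

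3. This group acts freely on a CAT(0) cube complex.
\end{dem}

\subsection{Regular $4$-polygraphs realize all finitely presented groups}\label{ss:four}

\block\label{universal}
\begin{stmt}{Theorem}
Every finite connected simplicial complex of dimension $2$ is homeomorphic to a component of $\Sq(X)$, for some finite regular $4$-polygraph $X$. In particular, every finitely presented group is the automorphism group of a $3$-arrow in such an $X^\top$.
\end{stmt}

The second assertion follows from the first by \ref{squier}. The proof of the first occupies this subsection.

Let $L$ be the barycentric subdivision of the given complex. It is a flag complex. Its vertices fall into three non-empty sets $V_1,V_2,V_3$, called colors, such that adjacent vertices have different colors. Indices are taken modulo $3$. Let $R_i$ be the set of all pairs $\{v,v'\}$ with $v \in V_i$ and $v' \in V_{i+1}$.

There will be one $4$-cell for each vertex of $L$, which we think of as switching it on. Shared letters will prevent two non-adjacent vertices from being on together, and a cycle will prevent the last vertex from being switched off.

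\block\label{dim2} \textbf{The cells of dimension at most $2$.} There is one $0$-cell and one $1$-cell $x$. The $2$-cells, which will be our tapes, are
\[ m_1: x \Rightarrow x \cp{0} x, \qquad m_2: x \Rightarrow x, \qquad m_3: x \cp{0} x \Rightarrow x, \]
and one cell $r: x \Rightarrow x$ for each $r \in R_1 \cup R_2 \cup R_3$. Let $g_i$ be the vertical composite of the elements of $R_i$ in some order, and put
\[ f= m_1 \cp{1} \big( (g_1 \cp{1} m_2 \cp{1} g_2) \cp{0} g_3 \big) \cp{1} m_3 . \]
Each tape appears once in $f$. Forgetting directions, the nodes of $f$ form a circle $m_1,R_1,m_2,R_2,m_3,R_3$.

A \emph{type} is a set of tapes which is a singleton or one of
\[ R_{i-1} \cup \{m_i\}, \qquad \{m_i\} \cup R_i, \qquad S_i=R_{i-1} \cup \{m_i\} \cup R_i. \]
To each type $T$ we attach a $2$-arrow $f_T$. For a singleton it is the cell itself. For the $S_i$ it is
\[ f_{S_1}=m_1 \cp{1} (g_1 \cp{0} g_3), \qquad f_{S_2}=g_1 \cp{1} m_2 \cp{1} g_2, \qquad f_{S_3}=(g_2 \cp{0} g_3) \cp{1} m_3 . \]
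For the other types one replaces the missing $g_j$ by the identity of $x$ in these formulas.

By inspection each $f_T$ is round, and all the $0$-cells of its shape lie on its source or its target. Its \emph{interior} wires, those in neither the source nor the target, are the wires joining two consecutive nodes of $T$. The arrow $f_T$ has an occurrence in $f$, and in $f_{S_i}$ when $T \subset S_i$. These occurrences are unique, because the nodes have distinct labels.

Disjoint types give compatible occurrences in $f$. Indeed, no path enters a type containing $m_1$, no path leaves a type containing $m_3$, and the other types are intervals in one of the two branches of $f$.

\block\label{dim3} \textbf{The $3$-cells.} A \emph{letter of type $T$} is a $3$-cell $f_T \Rrightarrow f_T$. The $3$-cells of $X$ are the following letters:
\begin{itemize}
\item $a_i$ of type $R_{i-1} \cup \{m_i\}$ and $b_i$ of type $\{m_i\} \cup R_i$, for each color $i$;
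\item $e_v$ of type $\{m_i\}$, for each $v \in V_i$;
\item $z_r$, $z_{r,v}$ and $z_{r,v'}$ of type $\{r\}$, for each $r=\{v,v'\}$ in some $R_i$.
\end{itemize}
By \ref{dim2}, \ref{flag} and \ref{traces}, the endomorphisms of $f$ form the trace monoid on these letters. The same is true after adding holes of types $S_i$. So all the contexts that we will need are traces.

\block\label{dim4} \textbf{The $4$-cells.} For $v \in V_i$, let $N(v)$ be the set of pairs in $R_{i-1} \cup R_i$ which contain $v$ and are \emph{not} edges of $L$. Put $N^-(v)=N(v) \cap R_{i-1}$ and $N^+(v)=N(v) \cap R_i$. We add a $4$-cell with source $s_v$ and target $t_v$, where
\[ s_v=\Big(\prod_{r \in N^-(v)} z_r\Big)\, a_i\, b_i \,\Big(\prod_{r \in N^+(v)} z_r\Big), \qquad
t_v=\Big(\prod_{r \in N^-(v)} z_{r,v}\Big)\, b_i\, e_v\, a_i \,\Big(\prod_{r \in N^+(v)} z_{r,v}\Big). \]
Both are read as endomorphisms of $f_{S_i}$, each letter acting at its unique occurrence. A hole $h_v$ for this cell is a letter of type $S_i$. By uniqueness of the occurrences in $f$, filling it is the substitution of the word $s_v$ or $t_v$ for $h_v$ in a trace.

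\begin{stmt}{Lemma}
The polygraph $X$ is regular.
\end{stmt}

\begin{dem}
It remains to see that $s_v$ and $t_v$ are round. By \ref{shapes}, their shapes are built from $\sh{f_{S_i}}$ by reading the letters in order. A letter of type $T$ adds a $3$-cell, and replaces the nodes and the interior wires of $f_T$ in the current target by new copies. No cells are identified, so the source and the target embed. They intersect in the cells which are never replaced.

The cells on the boundary of $\sh{f_{S_i}}$ are never replaced. Every node of $S_i$, and every pair of consecutive nodes, lies in the type of $a_i$ or in that of $b_i$. As both letters appear, all the other cells are replaced. This is the condition of \ref{round} for $k=2$. For $k<2$ it follows from the roundness of $f_{S_i}$.
\end{dem}

\block\label{words} Let $\sigma$ be a simplex of $L$, and $\tau \subset \sigma$ a possibly empty subset. We define a family $W(\tau,\sigma)$ of words, one for each tape. On the tape $m_i$ the word is
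\[ M_i=\begin{cases} a_i b_i & \text{if $\sigma$ has no vertex of color $i$,} \\ h_v & \text{if } v \in V_i \cap (\sigma \setminus \tau), \\ b_i e_v a_i & \text{if } v \in V_i \cap \tau. \end{cases} \]
Put $A_i=B_i=h_v$ in the second case, and $A_i=a_i$, $B_i=b_i$ in the other two. On a tape $r \in R_i$ the word is $B_i Z_r A_{i+1}$, where
\[ Z_r=\begin{cases} z_{r,v} & \text{if $r \in N(v)$ for some } v \in \tau, \\ \text{the empty word} & \text{if $r \in N(v)$ for some } v \in \sigma \setminus \tau, \\ z_r & \text{otherwise.} \end{cases} \]
This is unambiguous, since a pair which is not an edge contains at most one vertex of $\sigma$.

\begin{stmt}{Lemma}
The family $W(\tau,\sigma)$ is the family of projections of a trace if and only if $\tau$ is non-empty.
\end{stmt}

\begin{dem}
If $\tau$ contains a vertex $v$ of color $i$, the following word has the required projections:
\[ b_i \Big(\prod_{r \in R_i} Z_r\Big) M_{i+1} \Big(\prod_{r \in R_{i+1}} Z_r\Big) M_{i+2} \Big(\prod_{r \in R_{i+2}} Z_r\Big) e_v\, a_i . \]
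Suppose that $\tau$ is empty and that some word has these projections. Each of the letters $A_i$, $B_i$ appears in it exactly once. Reading the tapes $m_i$, and one tape in each $R_i$, we find that their positions satisfy
\[ A_1 \leqslant B_1 < A_2 \leqslant B_2 < A_3 \leqslant B_3 < A_1 , \]
which is absurd.
\end{dem}

For $\tau \neq \emptyset$ we also write $W(\tau,\sigma)$ for this trace. It is a context with one hole for each $v \in \sigma \setminus \tau$. Comparing projections shows that filling $h_v$ with $s_v$ gives $W(\tau,\sigma \setminus \{v\})$, and that filling it with $t_v$ gives $W(\tau \cup \{v\},\sigma)$.

\block\label{allcontexts}
\begin{stmt}{Lemma}
Let $\rho$ be a non-empty simplex of $L$. Every context having $W(\rho,\rho)$ as a corner is of the form $W(\tau,\sigma)$, with $\emptyset \neq \tau \subset \rho \subset \sigma$.
\end{stmt}

\begin{dem}
Let $C$ be such a context. No letter appears twice in $W(\rho,\rho)$. As $a_i$ appears in $s_v$ and in $t_v$ for all $v \in V_i$, the holes of $C$ correspond to vertices of distinct colors. Let $I^-$ be the set of those filled by their source, and $I^+$ the set of those filled by their target.

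If $v \in I^+$, then $e_v$ appears in $W(\rho,\rho)$, so $v \in \rho$. If $v \in I^-$ has color $i$, then $a_ib_i$ is a factor of the word on the tape $m_i$, so $\rho$ has no vertex of color $i$. Moreover, for each $r=\{v,v'\} \in N(v)$, the word $s_v$ contributes the letter $z_r$. Hence $v' \notin \rho$, as $z_r$ would then be absent from $W(\rho,\rho)$. Also $v' \notin I^-$, as $z_r$ would then appear twice. So the vertices of $\sigma=\rho \cup I^-$ are pairwise adjacent, and $\sigma$ is a simplex because $L$ is flag.

Put $\tau=\rho \setminus I^+$. On each tape of $S_i$, the projections of $s_v$ and $t_v$ are non-empty, so they occur at most once as a factor of the projection of $W(\rho,\rho)$. The projections of $C$ are therefore obtained by replacing these factors by the holes, and they form the family $W(\tau,\sigma)$. By \ref{words}, $\tau$ is non-empty.
\end{dem}

\block We can now conclude the proof of \ref{universal}. The contexts $W(\tau,\sigma)$ form a subcomplex of $\Sq(X)$, with one cube of dimension $|\sigma \setminus \tau| \leqslant 2$ for each pair of non-empty simplices $\tau \subset \sigma$, and with the faces computed in \ref{words}. This is the cubical subdivision of $L$, in which the cube $(\tau,\sigma)$ is spanned by the barycenters of the simplices between $\tau$ and $\sigma$. So this subcomplex is homeomorphic to $L$, and in particular connected. By \ref{allcontexts} it contains every edge and every square touching it, so it is a component. $\square$

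\subsection{Identities in sources and targets}\label{ss:units}

\block By the theorem of P.Novikov and W.Boone \cite{Novikov,Boone} there is a finitely presented group $G$ with unsolvable word problem. Fix a finite presentation $(A,R)$ of $G$ as a monoid, and write $1$ for the empty word. Adding two generators if necessary, we assume that $A$ contains letters $c,d$, and that $R$ contains the relations $1 \to c$, $\kappa: c \to d$ and $d \to 1$.

\block\label{monoid} Let $X$ be the $2$-polygraph with one $0$-cell, with $1$-cells $A \sqcup \{\ell,r\}$, and whose $2$-cells are the relations of $R$ together with
\[ \lambda_a: \ell \to \ell a, \qquad \mu_a: a r \to r \qquad (a \in A). \]
This is a monoid presentation, and the automorphism group of the word $\ell r$ in $X^\top$ is by definition its diagram group with base $\ell r$. The use of two absorbing letters comes from the construction of wreath products by V.Guba and M.Sapir, see \cite[section 2.4]{Genevois}.

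\begin{stmt}{Theorem}
This group has a finitely generated subgroup with unsolvable word problem. In particular the word problem of $X^\top$ is unsolvable.
\end{stmt}

\begin{dem}
We write $\cp{0}$ as juxtaposition and $\cp{1}$ as a dot. Let $z$ be the automorphism $1 \to c \to d \to 1$ of the empty word. Consider the subgroup generated by
\[ s=\ell z r \qquad \text{and} \qquad t_a=(\lambda_a r) \cdot (\ell \mu_a) \quad (a \in A). \]
For $w=a_1 \cdots a_k$, let $\lambda_w: \ell \to \ell w$ and $\mu_w: wr \to r$ be obtained by applying the cells indexed by $a_k,\dots,a_1$, in this order. By the exchange law, $t_w=(\lambda_w r) \cdot (\ell\mu_w)$ is equal to $t_{a_k} \cdots t_{a_1}$. It is enough to show that $s$ commutes with $t_w$ if and only if $w=1$ in $G$.

If $w=1$ in $G$, there is an invertible arrow $\gamma: w \to 1$. The exchange law gives $(zw) \cdot \gamma=\gamma \cdot z=(wz) \cdot \gamma$, so $zw=wz$. Hence
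\[ s \cdot t_w=(\lambda_w r) \cdot (\ell w z r) \cdot (\ell \mu_w)=(\lambda_w r) \cdot (\ell z w r) \cdot (\ell \mu_w)=t_w \cdot s. \]

For the converse we use the wreath product $\Z \wr G$, with $\theta$ the generator of the copy of $\Z$ indexed by the unit of $G$. Every word in the component of $\ell r$ contains one $\ell$ and, further right, one $r$. We give each edge of this component a value in $\Z \wr G$:
\begin{itemize}
\item an edge applying $\mu_a$ has value $a^{-1}$;
\item an edge applying $\kappa$ between $\ell$ and $r$ has value $v^{-1}\theta v$, where $v$ is the word between the hole and $r$;
\item all the other edges have value $1$.
\end{itemize}
In a square with one hole $\kappa$ between $\ell$ and $r$ and one hole $\mu_a$, the two boundary paths have the values $(va)^{-1}\theta(va)\,a^{-1}$ and $a^{-1}\,v^{-1}\theta v$, which are equal. In any other square opposite sides have the same value, because the relations of $R$ hold in $G$. The two values commute, since either one of them is trivial or both are conjugates of $\theta$. So we obtain a morphism from the fundamental group, sending $s$ to $\theta$ and $t_w$ to $w^{-1}$. These commute only if $w=1$ in $G$.
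\end{dem}

Finitely generated subgroups of diagram groups over semigroup presentations have solvable word problem \cite{GS}. So this group embeds in none of them.

\block\label{positive} In a positive $3$-polygraph, a wire which goes straight through the source of a cell can play the role of the empty word.

\begin{stmt}{Theorem}
There is a finite positive $3$-polygraph $X$ such that the word problem of $X^\top$ is unsolvable.
\end{stmt}

\begin{dem}
Take four $0$-cells joined by three consecutive $1$-cells $x,y,z$. The $2$-cells are $\ell: x \Rightarrow x$, $r: z \Rightarrow z$, and $a: y \Rightarrow y$ for $a \in A$. A word over $A$ is read as a vertical composite, the empty word being the identity of $y$. The $3$-cells are
\[ \sigma: \ell \cp{0} y \Rrightarrow \ell \cp{0} y, \qquad \rho: u \cp{0} r \Rrightarrow u' \cp{0} r \quad \text{for each relation $\rho: u \to u'$ of $R$.} \]
Each source and each target contains $\ell$ or $r$, so $X$ is positive.

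By \ref{traces}, the contexts whose source is $x \cp{0} y \cp{0} z$ are traces on the tapes $x,y,z$. A hole $h$ for $\sigma$ has type $\{x,y\}$, and a hole $h_\rho$ for $\rho$ has type $\{y,z\}$. The vertices $\ell w r$, for $w$ a word over $A$, span a union of components of $\Sq(X)$. Its edges are the $\ell\, u\, h_\rho\, v$, and the loops $\sigma_{u,v}=u\, h\, v\, r$. As $\ell$ and $r$ appear once in each vertex, a square has one hole of each kind. So the squares are the $u\, h\, v\, h_\rho\, v'$ and the $u\, h_\rho\, v\, h\, v'$.

We claim that $\sigma_{1,w}=\sigma_{w,1}$ in $X^\top$ if and only if $w=1$ in $G$. If $w=1$, there is a path $\gamma$ from $\ell w r$ to $\ell r$ using only the cells $\rho$. The squares in which $h$ comes first give $\sigma_{1,w}\gamma=\gamma\sigma_{1,1}$, and those in which $h$ comes last give $\sigma_{w,1}\gamma=\gamma\sigma_{1,1}$. So the two loops are equal.

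Conversely, send $\sigma_{u,v}$ to the basis element $u$ of the abelian group $\Z[G]$, and the other edges to $0$. Opposite sides of each square have the same image, so this defines a morphism on the fundamental groupoid. It separates the two loops when $w \neq 1$ in $G$.
\end{dem}

\block\label{codim2} When the cells of two consecutive dimensions are inverted, endomorphisms of identities appear even for a regular polygraph. The following is a classical phenomenon for free crossed modules.

\begin{stmt}{Proposition}
There is a finite regular $2$-polygraph $X$ such that the word problem of $X^{(0)}$ is unsolvable.
\end{stmt}

\begin{dem}
Let $X$ be a finite semigroup presentation of $G$, with one more $2$-cell $\alpha: a \Rightarrow a$ for some generator $a$. Put $z=\alpha \cp{0} a^{-1}$. If $w=1$ in $G$, there is a $2$-arrow from $w$ to the identity in $X^{(0)}$, and $z \cp{0} w=w \cp{0} z$ as in \ref{monoid}.

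For the converse, consider the $2$-groupoid with one object, with $G$ as its group of $1$-arrows, and with a $2$-arrow $(m,g): g \Rightarrow g$ for each $m \in \Z[G]$. Its composition $\cp{1}$ is addition, and $\cp{0}$ is the product of $\Z[G] \rtimes G$. Send $\alpha$ to $(1,a)$, with $1$ the unit of the ring $\Z[G]$, and the other $2$-cells to identities. Then $z \cp{0} w$ and $w \cp{0} z$ go to $(1,w)$ and $(w,w)$, which are equal only if $w=1$ in $G$.
\end{dem}

\subsection{The classification and final remarks}

\block We now prove the theorem of the introduction.

\begin{dem}
The word problem is solvable for $p=n$ by \cite{Makkai}, and for $(1,0)$ by free reduction. For regular polygraphs and $(3,2)$ it is solvable by \ref{solvable}. The case of positive polygraphs and $(2,1)$, known from \cite{Kilibarda,GS}, also follows from this by suspension.

For the negative cases we use \ref{suspension}. If $p \leqslant n-2$, the $p$-fold suspension of the polygraph of \ref{codim2} is a regular example, of dimension $p+2 \leqslant n$. If $p=n-1$, the suspensions of \ref{monoid} give examples for all $n \geqslant 2$, and those of \ref{positive} give positive examples for all $n \geqslant 3$. Finally, apply \ref{universal} to the group $G$, and represent each generator of $G$ by a fixed expression. A solution of the word problem of $X^\top$ would solve that of $G$. The suspensions of this polygraph are regular examples for all $n \geqslant 4$.
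\end{dem}

\block\label{crossing} Compatibility cannot be replaced by disjointness in \ref{flag}. In the arrow
\[ (\alpha \cp{1} \gamma) \cp{0} (\beta \cp{1} \delta) \]
used by S.Forest in \cite{ForestPasting}, the pure arrows $\alpha \cp{0} \delta$ and $\gamma \cp{0} \beta$ have disjoint occurrences which reach each other.

The analogue of \ref{flag} for round $3$-arrows is false. Take $L$ to be a single triangle in the construction of subsection \ref{ss:four}. The component obtained consists of three squares around a vertex. At this vertex any two of the three rewritings can be undone simultaneously, but not all three. The link is an empty triangle, and such links are the only positive curvature that the construction uses.

\block We leave two questions open. The subgroup of \ref{monoid} is only shown to be finitely generated: can a finitely presented diagram group over a monoid presentation have unsolvable word problem? And which groups occur as automorphism groups of $2$-arrows for positive $3$-polygraphs that are not pure?

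\begin{thebibliography}{99}

\bibitem{Book} D.~Ara, A.~Burroni, Y.~Guiraud, P.~Malbos, F.~M\'etayer and S.~Mimram. \emph{Polygraphs: from rewriting to higher categories}. London Math. Soc. Lecture Note Series 495, Cambridge University Press, 2025.

\bibitem{Boone} W.~W. Boone. The word problem. \emph{Ann. of Math.} 70, 1959.

\bibitem{Traces} V.~Diekert and G.~Rozenberg, editors. \emph{The book of traces}. World Scientific, 1995.

\bibitem{Farley} D.~S. Farley. Finiteness and CAT(0) properties of diagram groups. \emph{Topology} 42, 2003.

\bibitem{ForestThesis} S.~Forest. \emph{Computational descriptions of higher categories}. PhD thesis, Institut Polytechnique de Paris, 2021.

\bibitem{ForestPasting} S.~Forest. Unifying notions of pasting diagrams. \emph{Higher Structures} 6, 2022.

\bibitem{Genevois} A.~Genevois. An introduction to diagram groups. \emph{J. Comb. Algebra} 9, 2025. arXiv:2211.12068.

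\bibitem{GS} V.~Guba and M.~Sapir. Diagram groups. \emph{Mem. Amer. Math. Soc.} 130, no.~620, 1997.

\bibitem{GM09} Y.~Guiraud and P.~Malbos. Higher-dimensional categories with finite derivation type. \emph{Theory Appl. Categ.} 22, 2009.

\bibitem{GM12} Y.~Guiraud and P.~Malbos. Higher-dimensional normalisation strategies for acyclicity. \emph{Adv. Math.} 231, 2012.

\bibitem{HK} A.~Hadzihasanovic and D.~Kessler. Higher-dimensional subdiagram matching. \emph{Proceedings of LICS}, 2023.

\bibitem{Henry} S.~Henry. Non-unital polygraphs form a presheaf category. \emph{Higher Structures} 3, 2019.

\bibitem{HenryReg} S.~Henry. Regular polygraphs and the Simpson conjecture. arXiv:1807.02627, 2018.

\bibitem{Kilibarda} V.~Kilibarda. On the algebra of semigroup diagrams. \emph{Internat. J. Algebra Comput.} 7, 1997.

\bibitem{Leary} I.~J. Leary. A metric Kan--Thurston theorem. \emph{J. Topol.} 6, 2013.

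\bibitem{Makkai} M.~Makkai. The word problem for computads. Manuscript, McGill University, 2005.

\bibitem{Novikov} P.~S. Novikov. On the algorithmic unsolvability of the word problem in group theory. \emph{Trudy Mat. Inst. Steklov.} 44, 1955.

\bibitem{Power} A.~J. Power. A $2$-categorical pasting theorem. \emph{J. Algebra} 129, 1990.

\bibitem{Pride} S.~J. Pride. Low-dimensional homotopy theory for monoids. \emph{Internat. J. Algebra Comput.} 5, 1995.

\bibitem{Sageev} M.~Sageev. Ends of group pairs and non-positively curved cube complexes. \emph{Proc. London Math. Soc.} 71, 1995.

\bibitem{SOK} C.~C. Squier, F.~Otto and Y.~Kobayashi. A finiteness condition for rewriting systems. \emph{Theoret. Comput. Sci.} 131, 1994.

\end{thebibliography}

\end{document}
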